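\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[numbers,sort]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Closing the Online--Offline Gap for Maximin Shares\\
with a Constant Number of Bits per Agent on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods that arrive online and must be allocated
immediately among $n$ agents with additive valuations. A deterministic
algorithm that knows only the agents' maximin shares (MMS) can guarantee no
more than a $1/H_n\approx1/\ln n$ fraction of them. Offline, the best
guarantee tends to $1$.

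We show that a constant number of additional bits per agent, on average,
closes this gap. For every $\eps>0$ and every $n$, the agents send
$O_\eps(n)$ bits in total, and a deterministic online algorithm comes within
$\eps$ of the optimal offline guarantee. For large $n$ it is a
$(1-\eps)$-approximation. Each agent computes her message from her own multiset
of values. The guarantee holds for any number of goods and against an adaptive
adversary. The proof rests on a new offline theorem: almost every agent $i$ can
be given nearly her maximin share for $n-\lfloor ci\rfloor$ bundles, where
$c=c(\eps)>0$.

We also determine what fewer bits achieve. One bit per agent gives a
$0.419$-approximation for additive valuations and a $0.295$-approximation for
submodular valuations. With $B<n$ bits in total, the reciprocal of the optimal
ratio is $H_n-H_B$ up to an additive constant. A linear number of bits is
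therefore necessary for any constant approximation.
\end{abstract}

\tableofcontents

\section{Introduction}

An agent's maximin share (MMS) \citep{Budish} is the value she can secure by
splitting the goods into $n$ bundles and keeping the worst one. Even for
additive valuations, it may be impossible to give all agents their MMS
\citep{KPW}. One therefore asks for the largest fraction $\rho_n$ of the MMS
that can always be guaranteed to $n$ additive agents. It is known that
$\rho_n\ge7/9$ \citep{HZ}. Feige and Grinberg \citep{FG} and Lin et al.\
\citep{Lin} recently proved that $\rho_n\to1$.

In applications such as food banks \citep{Aleksandrov}, each good must be handed
out before the next one is seen. Without information about the future, no
positive fraction of the MMS can be guaranteed \citep{ZBW}. Two kinds of advice
are known to help, and their guarantees are far apart. \emph{Frequency advice}
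lists all the values that each agent will see, and recovers the offline
guarantee $\rho_n$ \citep{NPT}. \emph{MMS advice} gives only each agent's share.
Berlin, Eden and Feldman \citep{BEF} and Chen and Zhu \citep{CZ} showed that the
optimal ratio is then $(1+o(1))/H_n$, where $H_n$ is the $n$th harmonic number.
As $n$ grows, the first guarantee tends to $1$ and the second to $0$.

How much must be added to MMS advice before an online algorithm can match an
offline one? We answer this question up to a factor that depends only on the
desired accuracy. On average, the amount per agent is independent of both the
number of goods and the number of agents.

\paragraph{Our contributions.}
Each agent announces her MMS and a message computed from her own multiset of
values. She knows neither the arrival order nor the other agents' values.

\textit{Matching the offline guarantee (Section~\ref{sec:main}).}
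For every $\eps>0$, messages of total length $O_\eps(n)$ allow a deterministic
$(\rho_n-\eps)$-approximation (Theorem~\ref{thm:main}). Agent $i$ sends
$O_\eps(\log^2(2n/i))$ bits. A typical agent thus reports a constant number of
rounded quantiles of her values and one rounded sum.

\textit{Graded shares (Section~\ref{sec:graded}).}
Rounding the frequency advice in the obvious way costs polylogarithmically many
bits per agent. With constantly many bits, an agent can certify only
$n-\Theta_\eps(n)$ of the bundles in her MMS partition. We prove that this
suffices, provided that the precision improves gradually along the list of
agents (Theorem~\ref{thm:graded}). The key step removes a bounded number of
bundles for a few similar agents while costing the other agents exactly as many
bundles. When disagreement about small goods prevents such a step, we use the
disagreement to serve more agents than the number of bundles lost.

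\textit{At most one bit per agent (Section~\ref{sec:bit}).}
If agent $i$ reports whether she has at least $n-i+1$ large goods, a simple
algorithm obtains $1/(1+2\ln2)>0.419$. For submodular valuations, a direction
raised in \citep{BEF}, it obtains $1/(2+2\ln2)>0.295$. With $B=o(n)$ bits in
total, the optimal ratio is $(1+o(1))/(H_n-H_B)$ for both classes
(Theorem~\ref{thm:bit} and Proposition~\ref{prop:total}). Hence the total
length in our main theorem has the optimal order. It is also essential to ask
different agents different questions. With a common encoding, exceeding $2/3$
takes $\Omega(\log n)$ bits per agent (Proposition~\ref{prop:anon}).

\begin{table}[t]
\centering\small
\caption{Deterministic online MMS guarantees for additive valuations.}
\medskip
\begin{tabular}{@{}lll@{}}
\toprule
Advice & Achievable guarantee & Impossibility bound\\
\midrule
MMS only & $(1-o(1))/H_n$ \citep{BEF,CZ} & $1/H_n$ \citep{BEF,CZ}\\
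MMS and $B<n$ bits in total & $1/(H_n-H_B+2.39)$ [Thm.~\ref{thm:bit}]
 & $1/(H_n-H_B)$ [Prop.~\ref{prop:total}]\\
MMS and one bit per agent & $0.419$ [Thm.~\ref{thm:bit}] & $\rho_n$\\
MMS and $O_\eps(n)$ bits in total & $\rho_n-\eps$ [Thm.~\ref{thm:main}]
 & $\rho_n$\\
All values (frequency advice) & $\rho_n$ \citep{NPT} & $\rho_n$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Relations to other advice models.}
Total values allow no positive MMS guarantee for $n\ge3$ \citep{ZBW}, and adding
them to MMS advice does not beat $1/H_n$ \citep{BEF,CZ}. Neoh, Peters and Teh
\citep{NPT} also study noisy frequency advice, with a guarantee that decreases
with the error. In our scheme most agents misreport a constant fraction of the
ranks, yet the ranks' imprecision costs no agent more than $\eps$. Classical
advice complexity uses an oracle that sees the entire input. It gives
near-optimal machine covering with constantly many bits per \emph{job}
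\citep{RRS}. Our messages are computed separately by the agents, and their
length does not grow with the number of goods.

\paragraph{Further Related Work.}
\textit{Offline allocation.}
We use $\rho_n\to1$ as a black box. Describing a bundle by its rounded large
goods and its total small value is standard, and is done in \citep{FG}. That
paper also matches the partitions of two agents in blocks of bounded size, and
lets leftover agents choose among another class's bundles by an averaging
argument. Lemmas~\ref{lem:universal} and~\ref{lem:team} are related to these
ideas. The difference is that one removal must work for all remaining agents at
once, although most of their partitions are incomplete.

\textit{Online allocation.}
Our rule for large goods implements a picking sequence online, as in
\citep{NPT}. Our weighted rules for small goods, and the combination of weights
with priorities in Section~\ref{sec:bit}, follow \citep{BEF,CZ}. Randomized
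algorithms against a weaker, oblivious adversary are studied in \citep{CTW}.

\section{Preliminaries}

There are $n\ge2$ agents and a finite set $M$ of goods, whose size is unknown to
the algorithm. Agent $i$ has a nonnegative valuation $v_i$, which is additive
unless stated otherwise. When a good arrives, the algorithm sees its value to
every agent and allocates it irrevocably. Our guarantees carry over to batched
arrivals, since a batch can be processed one good at a time.

\paragraph{Maximin shares.}
Let $\mu_i$ be the maximum, over partitions of $M$ into $n$ bundles, of the
smallest value of a bundle to agent $i$. An algorithm is an
$\alpha$-approximation if its final allocation $(A_1,\dots,A_n)$ always satisfies
$v_i(A_i)\ge\alpha\mu_i$ for all $i$. We scale each positive $\mu_i$ to $1$. We
use the result $\rho_n\to1$ in the following equivalent form.

\begin{theorem}[\citep{FG,Lin}]\label{thm:offline}
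For every $K\ge2$ there is $k_0$ with the following property. Suppose that each
of $k\ge k_0$ additive agents can form $k$ disjoint bundles worth at least
$\beta$ to her from a set $X$. Then $X$ can be allocated so that each of them
receives at least $(1-1/K)\beta$.
\end{theorem}

\paragraph{Advice.}
The \emph{profile} of agent $i$ is the multiset of her positive values for
single goods. An \emph{advice scheme} fixes a length $b_i\ge0$ for each agent
and a function from her profile and MMS to $\{0,1\}^{b_i}$. The function may
depend on $i$ and $n$. Before any good arrives, the algorithm receives all the
values $\mu_i$ and all the messages. The \emph{total length} of the scheme is
$\sum_ib_i$. All our algorithms are deterministic, and their guarantees hold on
every input consistent with the advice. They therefore hold against an adaptive
adversary. We put $H_0=0$.

\section{A $(\rho_n-\eps)$-Approximation with $O_\eps(n)$ Bits}\label{sec:main}

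The algorithm decodes the messages into a virtual instance, solves that
instance offline, and implements the solution online. An agent with a short
message may be unable to form $n$ good bundles in the virtual instance. The
following theorem, proved in Section~\ref{sec:graded}, shows that she does not
need to.

\begin{theorem}[Graded shares]\label{thm:graded}
For every $\eps>0$ there are $c\in(0,1)$ and $n_0$ such that the following holds
for $n\ge n_0$. Let $\delta_i=0$ for $i\le\sqrt n$, and
$\delta_i=\lfloor ci\rfloor$ for $i>\sqrt n$. If every additive agent $i$ can
form $n-\delta_i$ disjoint bundles worth at least $1$ to her, then some
allocation gives every agent at least $1-\eps$.
\end{theorem}

Fix an integer $K\ge\max\{4,5/\eps\}$. Take $c$, $n_0$ and the $\delta_i$ from
Theorem~\ref{thm:graded}, applied with $1/K$ in place of $\eps$. If $n<n_0$, set
every $\delta_i=0$ instead. Let $\ell=3Kn$.

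\paragraph{The messages.}
Fix an agent $i$ with $\mu_i=1$. Let $x_1\ge x_2\ge\cdots$ be her values,
truncated at $1$ and followed by zeros. Their sum is at most $3n$. Otherwise,
repeatedly closing a bundle when its value first exceeds $2$ would give $n$
bundles worth more than $2$. Hence $x_t\le1/K$ for $t\ge\ell$, and
$S_i=\sum_{t>\ell}x_t$ satisfies $S_i/\ell\le1/K$. Put
\[
\Delta=\lfloor\delta_i/2\rfloor+1,\qquad
\kappa=\frac{\Delta}{2K\ell},\qquad
\Lambda=\lceil K\ln(1/\kappa)\rceil .
\]
Let $\langle y\rangle$ denote $y$ rounded down to the set
$\{0\}\cup\{(1-1/K)^j:0\le j\le\Lambda\}$. For $\kappa\le y\le1$ we have
$\langle y\rangle\ge(1-1/K)y$. The agent's message encodes the numbers
\[
u_i(t)=\langle x_{\Delta\lceil t/\Delta\rceil}\rangle\quad(1\le t\le\ell)
\qquad\text{and}\qquad
w_i=\langle S_i/\ell\rangle .
\]

\paragraph{Algorithm.}
The virtual instance has $\ell$ \emph{rank goods} and $\ell$ \emph{tokens}.
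Agent $i$ values rank good $t$ at $u_i(t)$ and each token at $w_i$. An agent
with zero MMS values every virtual good at $1$ and is ignored in the online
phase. The algorithm first computes a \emph{plan}, which is an allocation of the
virtual goods that maximizes the smallest virtual value.

If the plan gives rank good $t$ to agent $i$ and $u_i(t)>0$, then $i$ holds
\emph{request} $t$. Let $k_i$ be her number of tokens, and write
$\hat v_i(g)=\min\{v_i(g),1/K\}$. She is \emph{hungry} while the goods that she
has received under Rule~2 below have total $\hat v_i$-value less than
$k_iw_i-1/K$. In particular, a hungry agent has $w_i>0$. An arriving good $g$ is
allocated as follows.
\begin{enumerate}
\item If some unfilled request $t$, held by an agent $i$, satisfies
$v_i(g)\ge u_i(t)$, use $g$ to fill the smallest such request.
\item Otherwise, give $g$ to a hungry agent $i$ maximizing $\hat v_i(g)/w_i$.
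\item If no agent is hungry either, allocate $g$ arbitrarily.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $\eps>0$ and $n\ge2$, this algorithm is a $(\rho_n-\eps)$-approximation.
Agent $i$ sends $O_\eps(\log^2(2n/i))$ bits, and the total length is
$O_\eps(n)$.
\end{theorem}

We first bound the loss in passing to the virtual instance, and then the loss
in implementing the plan.

\begin{lemma}\label{lem:virtual}
In the virtual instance, every agent $i$ can form $n-\delta_i$ disjoint bundles
worth at least $1-3/K$.
\end{lemma}
\begin{proof}
This is immediate if $\mu_i=0$. Otherwise take an MMS partition of $i$. Each of
its bundles is still worth at least $1$ after truncation. Discard the bundles
that contain one of her $\Delta-1$ best goods.

In each other bundle, replace a good of rank $t\in[\Delta,\ell]$ by rank good
$t-\Delta+1$, whose virtual value is at least $\langle x_t\rangle$. If the goods
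of rank above $\ell$ in the bundle have total value $y>0$, replace them by
$\lfloor y\ell/S_i\rfloor$ tokens. This uses at most $\ell$ tokens overall.
Counting these virtual goods at their unrounded values $x_t$ and $S_i/\ell$,
each bundle is worth at least $1-1/K$.

The virtual goods with unrounded value below $\kappa$ are together worth at most
$2\ell\kappa=\Delta/K$. So at most $\Delta-1$ bundles hold more than $1/K$ of
value in such goods, and we discard these too. Every remaining bundle has
virtual value at least $(1-1/K)(1-2/K)\ge1-3/K$. We discarded at most
$2(\Delta-1)\le\delta_i$ bundles.
\end{proof}

\begin{lemma}\label{lem:online}
Every agent with positive MMS receives at least her value in the plan minus
$1/K$.
\end{lemma}
\begin{proof}
Suppose that request $t$, held by $i$, is never filled. At least $t$ goods are
worth at least $u_i(t)$ to $i$. Each of them fills a different request smaller
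than $t$, which is impossible. So all requests are filled.

Let $E_j$ be the set that agent $j$ receives under Rule~2. Since
$\hat v_j(g)\le1/K$ for every good, we have $\hat v_j(E_j)\le k_jw_j$. Suppose
that agent $i$ is still hungry at the end. Then this inequality is strict for
$i$, and $E=\bigcup_jE_j$ contains every good that filled no request. Rule~2
gives
\[
\frac{\hat v_i(E)}{w_i}\le\sum_{j:\,w_j>0}\frac{\hat v_j(E_j)}{w_j}
<\sum_jk_j\le\ell .
\]
However, at most $\ell$ goods fill requests, so $\hat v_i(E)\ge S_i\ge\ell w_i$.
This is a contradiction. Thus every agent $i$ receives at least $k_iw_i-1/K$ in
addition to her requests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\ge n_0$, Lemma~\ref{lem:virtual} and Theorem~\ref{thm:graded} show that the
plan gives every agent at least $(1-1/K)(1-3/K)$. If $n<n_0$, every agent's
virtual MMS is at least $1-3/K$, so the plan gives her at least
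$\rho_n(1-3/K)$. Both quantities are at least $\rho_n-4/K$.
Lemma~\ref{lem:online} now gives the ratio $\rho_n-5/K\ge\rho_n-\eps$.

The function $u_i$ is determined by a nonincreasing sequence of
$\lceil\ell/\Delta\rceil$ terms taking at most $\Lambda+2$ values. Sending the
multiplicity of each value, together with $w_i$, takes
$O(\Lambda\log(2+\ell/\Delta))=O_\eps(\log^2(2n/\Delta))$ bits. For $n<n_0$ this is
$O_\eps(1)$. For $n\ge n_0$, we have $\Delta>ci/2$ when $i>\sqrt n$, and
$n/\Delta\le(n/i)^2$ when $i\le\sqrt n$. This proves the bound for agent $i$.
Finally,
\[
\sum_{i=1}^n\log^2(2n/i)\le n\int_0^1\log^2(2/x)\,dx=O(n). \qedhere
\]
\end{proof}

The proof uses only that $1\le\mu_i\le2$ after scaling. An agent may therefore
announce any $\hat\mu_i\in[\mu_i/2,\mu_i]$ and compute her message in that unit.
She then receives at least $(\rho_n-\eps)\hat\mu_i$. In particular, the result
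does not depend on the precision of the announced shares.

\section{Allocations with Graded Shares}\label{sec:graded}

We now prove Theorem~\ref{thm:graded}. We serve the agents roughly in decreasing
order of index. There is a counter $s$, initially $n$, and each unserved agent
$i$ keeps a certificate that she can still form $s-\delta_i$ bundles. The agents
with $\delta_i=0$ have no bundles to spare. So a step that serves $q$ agents
must cost every other agent at most $q$ bundles.

A \emph{team step} does this when the agents have little value in small goods
and nearly agree on the number of large goods. If many agents violate these
conditions, a \emph{gain step} serves more agents than the number of bundles it
destroys. If only a few violate them, a \emph{cleanup} serves those few.

In this section, fix an integer $K\ge\max\{10,7/\eps\}$, and take $k_0$ from
Theorem~\ref{thm:offline}. A \emph{constant} depends only on $K$, and
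\emph{large $s$} means that $s$ exceeds a suitable constant. To \emph{serve} an
agent is to give her goods worth at least $1-7/K$ and to remove her and those
goods.

We truncate all values at $1$. We may also assume that all agents rank the goods
in the same order \citep{BL}. Indeed, sorting each agent's values preserves the
hypothesis of the theorem. Given an allocation of the sorted instance, let the
owners of positions $1,2,\dots$ pick their favorite remaining original good in
turn. No agent loses value. We view every set $X$ of goods as a list
$g_1,g_2,\dots$ in the common nonincreasing order.

\subsection{Certificates}

Let $G=\{j/K^2:K\le j\le K^2\}$. A \emph{pattern} consists of a multiset of
\emph{entries} from $G$ and a \emph{filler} from $\{0,1/K,\dots,1\}$, with total
in $[1-2/K,1]$. A pattern has at most $K$ entries, so the number $T$ of possible
patterns is constant.

Consider a multiset of patterns. Let $a_1\ge\dots\ge a_N$ be all of its entries,
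and let $D$ be the sum of its fillers. It is a \emph{certificate} for agent $i$
on $X$ if $N\le|X|$ and
\[
\text{(C1)}\quad v_i(g_t)\ge a_t\ \text{ for all }t\le N,
\qquad\qquad
\text{(C2)}\quad\sum_{t>N}\min\{v_i(g_t),1/K\}\ge D .
\]
Its \emph{size} is the number of patterns. We say that entry $a_t$
\emph{occupies} position $t$. At most $KD$ patterns have a positive filler.

These conditions have an equivalent \emph{counting form}. For each $a\in G$, the
number of entries of size at least $a$ is at most the number of goods worth at
least $a$; and
\[
N+KD\le\sum_{g\in X}\min\{Kv_i(g),1\}.
\]
Each of these inequalities reads $\sum_P\phi(P)\le f(X)$. Here $P$ runs over the
patterns, $\phi(P)$ is a nonnegative integer, and $f$ is additive and
nonincreasing along $X$, with $f(g)\in[0,1]$. In particular, deleting patterns
from a certificate leaves a certificate.

For an integer $R\ge1$, the \emph{$R$-slice} $S$ of $X$ consists of the goods in
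positions $R,2R,\dots$. Compare each of them with the block of $R$ goods ending
at it, and with the block of $R$ goods following it. For every $f$ as above,
this gives
\begin{equation}\label{eq:slice}
f(X)/R-1\le f(S)\le f(X)/R .
\end{equation}

\begin{lemma}\label{lem:cert}
\begin{enumerate}
\item[(a)] An agent who has $k$ disjoint bundles worth at least $1$ has a
certificate of size $k$.
\item[(b)] A certificate of size $k$ gives $k+\lfloor D/K\rfloor$ disjoint
bundles worth at least $1-4/K$. If $D=0$, they use only the first $N$ goods.
\item[(c)] Let $S$ be the $R$-slice of $X$. A certificate of size $k$ on $X$
contains a certificate on $X\setminus S$ of size at least $k-k/R-T$. It also
contains a certificate on $S$ of size at least $k/R-2T$, with total filler at
least $D/R-2T$ and at most $N/R$ entries.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Scale down the values in each bundle so that they sum to $1$. Round the
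values that are at least $1/K$ down to $G$, and take these as the entries. Round
the sum of the others down to a multiple of $1/K$, and take this as the filler.
Each of the two operations loses at most $1/K$ per bundle. The counting form
holds for the scaled values, and hence for the original ones.

(b) Give each pattern the goods occupied by its entries. Measure all other goods
by their values truncated at $1/K$. To a pattern with filler $z>0$, add such
goods until they are worth at least $z-2/K$. This uses at most $z-1/K$. At least
$D$ patterns have a positive filler, so value at least $D/K$ remains. Each
further bundle worth at least $1-1/K$ uses less than $1$ of it.

(c) Suppose that pattern $P$ has $n_P$ copies. Take
$\lfloor(1-1/R)n_P\rfloor$ copies for $X\setminus S$, and
$\max\{0,\lfloor n_P/R\rfloor-1\}$ copies for $S$. The first choice satisfies the
counting form by the upper bound in \eqref{eq:slice}. For the second choice, the
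left side of each inequality is either zero or at most $f(X)/R-1$, because
$\phi$ is integral. So the lower bound in \eqref{eq:slice} applies. The stated
estimates follow by summing over the $T$ patterns.
\end{proof}

\subsection{Team Steps}

We will divide a prefix of the goods into $d=2K^2$ classes. A pattern then gives
a vector in $V=\{z\in\mathbb Z_{\ge0}^d:\|z\|_1\le K\}$, which counts its entries
in each class. Different agents use different vectors, but their averages nearly
coincide. The next lemma finds one bounded vector that all of them can give up.
Distances are measured in the $\ell_1$ norm.

\begin{lemma}\label{lem:universal}
There are constants $Y\in\mathbb N$ and $\eta>0$ with the following property.
For every $x\in[0,K]^d$ there are $q\in\{1,\dots,Y\}$ and
$y\in\mathbb Z_{\ge0}^d$ such that $\|y/q-x\|_1\le1/K$, and such that for every
nonempty $\Gamma\subseteq V$ with $\operatorname{dist}(x,\conv\Gamma)\le\eta$,
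the vector $y$ is a sum of exactly $q$ elements of $\Gamma$, with repetitions
allowed.
\end{lemma}
\begin{proof}
Fix $x_0\in[0,K]^d$. Intersect the cube with all the hulls $\conv\Gamma$ that
contain $x_0$. The result is a rational polytope containing $x_0$, so it has a
rational point $x'$ within $1/(2K)$ of $x_0$. For each of these finitely many
sets $\Gamma$, write $x'$ as a rational convex combination of $\Gamma$. Let
$q(x_0)$ be a common denominator of all the coefficients and of the coordinates
of $x'$, and put $y(x_0)=q(x_0)x'$.

Choose $0<r(x_0)\le1/(2K)$ so that every hull not containing $x_0$ has distance
more than $2r(x_0)$ from it. By compactness, finitely many open balls
$B(x_0,r(x_0))$ cover the cube. Let $\eta$ be their smallest radius, and let $Y$
be the largest $q(x_0)$ among their centers. If $x$ lies in the ball around
$x_0$, then every hull within $\eta$ of $x$ contains $x_0$. So $q(x_0)$ and
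$y(x_0)$ work for $x$.
\end{proof}

Define the constants
\[
\gamma=\frac{\min\{\eta,1\}}{8K^3},\qquad
\theta=\frac{\gamma}{2K^2},\qquad
L=\left\lceil Y(K/\gamma+1)^{K^2}\right\rceil .
\]
Write $N_i$ and $D_i$ for the number of entries and the total filler in agent
$i$'s current certificate. Fix a number $\bar s$, and fix a prefix of $X$ with
$h$ goods, called the \emph{head}. Agent $i$ is \emph{regular} if she holds a
certificate of size $s-\delta_i$ and
\[
h\le N_i\le h+2\gamma\bar s,\qquad D_i\le\gamma\bar s,\qquad
\delta_i\le\gamma\bar s .
\]
If $\bar s\le2s$, a regular agent values the head at least
\begin{equation}\label{eq:head}
(1-2/K)(s-\delta_i)-D_i-(N_i-h)\ge(1-2/K-8\gamma)s\ge(1-5/K)s .
\end{equation}

\begin{lemma}[Team step]\label{lem:team}
Let $s$ be large, with $\bar s/2\le s\le\bar s$. Suppose that agent $j$ values
the head at least $(1-5/K)s$, and fix a pool of $L$ regular agents other than
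$j$. For some $1\le q\le Y$, we can serve $j$ and $q-1$ agents of the pool with
at most $KY$ goods from the head. After $s$ is decreased by $q$, every unserved
regular agent is regular with respect to the remaining head.
\end{lemma}
\begin{proof}
\emph{Choosing the team and the classes.}
For a pool agent $w$ with entries $a^w_t$, and for $a\in G$, let $n_w(a)$ count
the positions $t\le h$ with $a^w_t\ge a$. Since $h\le Ks$, the vector
$(\lfloor n_w(a)/(\gamma s)\rfloor)_{a\in G}$ takes at most $(K/\gamma+1)^{K^2}$
values. Choose a \emph{team} of $Y$ pool agents for whom it is the same. For
$t\le h$, let $\bar a_t$ be the minimum of $a^w_t$ over the team. For a team
member $w$, the equality $a^w_t=a>\bar a_t$ implies
$\min_{w'}n_{w'}(a)<t\le n_w(a)$. Thus $a^w_t\ne\bar a_t$ in at most
$K^2\gamma s$ positions.

Let $\bar v_t$ be $v_j(g_t)$ rounded down to a multiple of $1/K^2$. Both
$\bar a$ and $\bar v$ are nonincreasing. So the head splits into $d=2K^2$
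intervals, possibly empty, on which both are constant. These are the classes,
and we regard $\bar a$ and $\bar v$ as vectors indexed by them. Let $sx$ be the
vector of class sizes. Then $x\in[0,K]^d$, and we take $q$ and $y$ from
Lemma~\ref{lem:universal}.

\emph{Applying Lemma~\ref{lem:universal}.}
The entries of a regular agent $i$ occupy the whole head. Hence the vectors of
her patterns, together with $\delta_i$ zero vectors, form a list of $s$ elements
of $V$ with average $x$. Suppose that all but at most $4K^2\gamma s$ terms of
this list lie in a set $\Gamma$. The average of those terms is then within
$2K\cdot4K^2\gamma\le\eta$ of $x$, so $y$ is a sum of $q$ elements of $\Gamma$.
We use this observation twice.

First, let $\Gamma_i$ consist of the vectors shared by at least $Y$ patterns of
$i$. At most $\delta_i+Y|V|\le4K^2\gamma s$ terms lie outside $\Gamma_i$. So
\emph{every} regular agent has $q$ patterns whose vectors sum to $y$. In
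particular, $y\le sx$ in every coordinate.

Second, let $\Gamma^*=\{z\in V:\bar a\cdot z\ge1-2/K\}$, and consider one team
member $w$. A pattern of $w$ has its vector in $\Gamma^*$ unless it has a
positive filler, an entry beyond the head, or an entry with $a^w_t\ne\bar a_t$.
Including the added zero vectors, the number of exceptions is at most
$(K+2+K^2+1)\gamma\bar s\le4K^2\gamma s$. So $y$ is a sum of $q$ elements of
$\Gamma^*$.

\emph{Serving the agents.}
From each class $r$, remove its \emph{last} $y_r$ goods. This removes at most
$KY$ goods. They split into $q$ bundles with vectors in $\Gamma^*$, each worth at
least $1-2/K$ to every team member. Rounding reduced $j$'s value for the head by
at most $h/K^2\le s/K$, so $\bar v\cdot x\ge1-6/K$. Hence
$\bar v\cdot y\ge(1-7/K)q$, and one of the $q$ bundles is worth at least $1-7/K$
to $j$. Give it to $j$, and give the other bundles to team members.

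\emph{Updating the certificates.}
Each unserved regular agent deletes $q$ patterns whose vectors sum to $y$. In
each class, she now has as many entries as there are remaining goods. These
goods are the first ones in the class, so each entry can move to a good that is
at least as valuable as its old one. Entries beyond the head keep their goods.
This proves (C1). In the counting form of (C2), the right side decreases by at
most $\|y\|_1$ and the left side by at least $\|y\|_1$. Finally, $N_i-h$ stays
nonnegative, and neither $N_i-h$ nor $D_i$ increases.
\end{proof}

\subsection{Gain Steps and Cleanups}

For an integer $p$, put $Q=p+T+2$ and
$k_1=\lfloor p-1-2T-K\theta(p+1)\rfloor$. Since $K\theta=\gamma/(2K)$, we can fix
a constant $p$ so large that
\begin{equation}\label{eq:p}
k_1\ge k_0,\qquad
p-1-2T+\left\lfloor\frac{\theta p-2T}{K}\right\rfloor\ge Q,\qquad
k_1+\left\lfloor\frac{\gamma p-1}{K}\right\rfloor\ge Q .
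\end{equation}
Set $\lambda=\min\{\gamma,1/Q\}$ and $c=\lambda/(2Q)$. This is the constant $c$
of Theorem~\ref{thm:graded}.

A \emph{state} consists of the remaining goods $X$, the unserved agents $A$, and
the counter $s$. It is \emph{valid} if $|A|\le s$ and every $i\in A$ holds a
certificate on $X$ of size exactly $s-\delta_i$.

\begin{lemma}[Gain step]\label{lem:gain}
Consider a valid state with $s$ large and $\delta_i\le\lambda s$ for all
$i\in A$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] At least $Q$ agents have $D_i\ge\theta s$.
\item[(ii)] For some integer $h_0$, at least $Q$ agents have $D_i<\theta s$ and
$N_i\le h_0$, and at least $Q$ agents have $N_i\ge h_0+\gamma s$.
\end{enumerate}
Then we can serve $Q$ agents and reach a valid state with $s$ decreased by only
$Q-1$.
\end{lemma}
\begin{proof}
Let $R=\lfloor s/p\rfloor$, so that $p\le s/R\le p+1$ and $\delta_i/R\le1$.
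Remove the $R$-slice $S$. By Lemma~\ref{lem:cert}(c), every certificate loses at
most $p+1+T=Q-1$ patterns, and we delete further patterns to make the loss
exactly $Q-1$. It remains to serve $Q$ agents from $S$.

In case (i), each of the specified agents has a certificate on $S$ of size at
least $p-1-2T$, with total filler at least $\theta p-2T$. By
Lemma~\ref{lem:cert}(b) and \eqref{eq:p}, she can form $Q$ bundles worth at least
$1-4/K$ from $S$. Theorem~\ref{thm:offline} serves $Q$ of these agents.

In case (ii), take $k_1$ agents from the first group. Before applying
Lemma~\ref{lem:cert}(c), each of them deletes her at most $K\theta s$ patterns
with positive filler. She obtains a certificate on $S$ of size at least $k_1$,
with no filler and at most $h_0/R$ entries. By Lemma~\ref{lem:cert}(b) and
Theorem~\ref{thm:offline}, we can serve these agents using only goods of $S$
whose positions in $X$ are at most $h_0$.

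At least $\gamma p-1$ further goods of $S$ have positions in
$(h_0,h_0+\gamma s]$. Each is worth at least $1/K$ to every agent of the second
group. By \eqref{eq:p}, we can give $K$ of them to each of $Q-k_1$ such agents.
\end{proof}

\begin{lemma}[Cleanup]\label{lem:cleanup}
Consider a valid state with $s$ large, $|A|>s/2$, and $\delta_i\le\lambda s$ for
all $i\in A$. Suppose that neither condition of Lemma~\ref{lem:gain} holds, and
put $\bar s=s$. We can serve at most $3QY$ agents, decrease $s$ by their number,
and choose a head for which all remaining agents are regular.
\end{lemma}
\begin{proof}
Fewer than $Q$ agents have $D_i\ge\theta\bar s$. Among the others, let $h_0$ be
the $Q$th smallest value of $N_i$. Since (ii) fails, all but at most $3Q$ agents
satisfy
\[
h_0\le N_i\le h_0+\gamma\bar s\qquad\text{and}\qquad D_i<\theta\bar s .
\]
Call these agents \emph{typical} and the others \emph{exceptional}. A typical
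agent has at least $\bar s/2$ patterns without filler, so
$h_0\ge(1/2-\gamma)\bar s$. Let the head be the first $h=h_0-3QK$ goods. Let the
\emph{tail} be the goods beyond position $h_0+\gamma\bar s$. At most
$2\gamma\bar s$ goods lie in neither part.

Every agent's certificate shows that $v_i(X)\ge(1-2/K-\gamma)\bar s$. The head and
the tail are therefore together worth at least $(1-3/K)\bar s$ to her. So each
exceptional agent values either the tail at least $\bar s/K$, or the head at
least $(1-4/K)\bar s$. From now on we maintain certificates only for the typical
agents.

First serve the exceptional agents of the first kind, one at a time. Each
receives the $R$-slice of the current tail, where $R=\lfloor\bar s/(4K)\rfloor$.
By \eqref{eq:slice}, when her turn comes the tail is still worth at least
$(1-1/R)^{3Q}\bar s/K\ge2R$ to her. Her slice is thus worth at least $1$.

For a typical agent, such a removal preserves (C1). It reduces the sum in (C2)
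by at most a $1/R$ fraction, so that sum remains at least
$D_i-D_i/R\ge D_i-1/K$. She restores (C2) by deleting one pattern, choosing one
with positive filler if she has any. We decrease $s$ by one. Each removal lowers
$N_i$ by at most $K$. After all these removals, the typical agents are therefore
regular.

Now serve each remaining exceptional agent by a team step, with any pool of $L$
regular agents. Such a pool exists because $|A|>\bar s/2$ initially. Throughout
these steps, each of these exceptional agents values the head at least
$(1-4/K)\bar s-3QKY\ge(1-5/K)s$, as Lemma~\ref{lem:team} requires.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graded}}

Start with all goods, all agents, and $s=n$. This state is valid by
Lemma~\ref{lem:cert}(a). Repeat the following \emph{round}.
\begin{enumerate}
\item Perform gain steps as long as a condition of Lemma~\ref{lem:gain} holds.
\item Put $\bar s=s$ and perform a cleanup.
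\item While $s\ge\bar s/2$, perform an \emph{ordinary step}. This is a team step
in which $j$ is the unserved agent of largest index and the pool consists of the
next $L$ unserved agents.
\end{enumerate}
Before every gain step, cleanup, and ordinary step, we make a \emph{check}. Let
$I$ be the largest index in $A$. We stop if $I\le\sqrt n$ or $|A|\le s/2$.

\paragraph{Every step is possible.}
The difference $\sigma=s-|A|$ equals the number of gain steps performed so far.
We claim that at every check
\begin{equation}\label{eq:index}
I\le|A|+Q\sigma+3QY(1+\log_2n)+LY .
\end{equation}
It suffices to count the served agents of index below $I$. Gain steps served
$Q\sigma$ agents in total. Each completed round at least halves $s$, so cleanups
served at most $3QY(1+\log_2n)$ agents.

Suppose that an ordinary step served an agent of index below $I$. That agent
was in the pool, and hence so was agent $I$. At most $L$ unserved agents then had
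an index above $I$, and each ordinary step serves at least one of them. So there
were at most $L$ such steps, and they served at most $LY$ agents. This proves
\eqref{eq:index}.

Thus $I\le Qs+O_K(\log n)$. If we do not stop at this check, then $I>\sqrt n$.
For sufficiently large $n$, it follows that $I\le2Qs$. Consequently,
\[
s\ge\frac{\sqrt n}{2Q},\qquad |A|>s/2,\qquad
\delta_i\le cI\le\lambda s\quad(i\in A).
\]
These are the hypotheses needed for gain steps and cleanups. During Step~3 all
unserved agents are regular, so \eqref{eq:head} supplies the hypothesis on $j$
in an ordinary step. By induction, every step can be performed and the state is
valid at every check. Since $s$ decreases in each round, the process stops.

\paragraph{Serving the remaining agents.}
We do not stop at the first check, and $s$ and $|A|$ change by at most a constant
between consecutive checks. So when we stop, $s$ is large, $A$ is nonempty, and
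$\delta_i\le s/2$ for all $i\in A$.

If $I\le\sqrt n$, then all the remaining $\delta_i$ are zero, and we put $k=s$.
Otherwise $|A|\le s/2$, and we put $k=\lceil s/2\rceil$. In both cases
$k\ge\max\{|A|,k_0\}$, and every $i\in A$ has a certificate of size at least $k$.
Add $k-|A|$ copies of any remaining agent. Lemma~\ref{lem:cert}(b) and
Theorem~\ref{thm:offline} give each agent in $A$ at least
$(1-1/K)(1-4/K)\ge1-7/K$. All agents have now received at least $1-\eps$, and any
unused goods are allocated arbitrarily. \qed

\section{At Most One Bit per Agent}\label{sec:bit}

\subsection{A $1/(H_n-H_B+O(1))$-Approximation with $B$ Bits}

In this subsection the valuations may be monotone and submodular, with
$v_i(\emptyset)=0$. The algorithm can evaluate them on sets of goods that have
already arrived. Fix $0\le B\le n$, and let $W=H_n-H_B+2\ln2$. The target is
$\tau=1/(1+W)$ for additive valuations and $\tau=1/(2+W)$ for submodular ones. A
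good $g$ is \emph{large} for $i$ if $v_i(\{g\})\ge\tau\mu_i$.

Each agent $i\le B$ sends one bit, which says whether at least $n-i+1$ goods are
large for her. She is \emph{rich} if so, and \emph{poor} otherwise. Agents $i>B$
send nothing. The bits determine a priority $\pi(i)\in\{1,\dots,n\}$ for each
agent. If the poor agents are $i_1<\dots<i_k$, we reverse their order and set
$\pi(i_j)=k+1-j$. The rich agents receive the priorities $k+1,\dots,B$ in
increasing order of index, so $\pi(i)\ge i$ for each of them. For $i>B$, set
$\pi(i)=i$.

For every agent who is not rich, put $r_i=\max\{i,\pi(i)\}$. Reversing the poor
agents is what removes the harmonic loss. With $a=\lceil k/2\rceil$, we have
\[
\sum_{j=1}^k\frac1{r_{i_j}}\le\sum_{j=1}^k\frac1{\max\{j,k+1-j\}}
=2(H_{2a}-H_a)<2\ln2 .
\]
Hence $\sum_i1/r_i\le W$, where the sum is over the agents who are not rich.

\paragraph{Algorithm.}
An agent with positive MMS is \emph{active} while her value is below $\tau$. Let
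$m_i(g)$ be the marginal value of $g$ with respect to agent $i$'s bundle when $g$
arrives. If $g$ would bring some active agent to $\tau$, give it to such an agent
with the largest $\pi(i)$, and call $g$ a \emph{completing} good. Otherwise,
among the active agents who are not rich, give $g$ to one maximizing
$m_i(g)/r_i$. If there is none, allocate $g$ arbitrarily.

\begin{theorem}\label{thm:bit}
The algorithm is a $1/(H_n-H_B+1+2\ln2)$-approximation for additive valuations,
and a $1/(H_n-H_B+2+2\ln2)$-approximation for monotone submodular valuations.
\end{theorem}
\begin{proof}
Suppose that agent $i$ is active at the end. Every good that is large for her
completed a different agent of higher priority. So she has at most $n-\pi(i)$
large goods. This is impossible if she is rich, because then $\pi(i)\ge i$. Thus
she is not rich. If she is poor, she also has at most $n-i$ large goods. In
either case she has at most $n-r_i$.

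There are at most $n-1$ completing goods. Choose a set $E$ of at most $n-r_i$ of
them that contains all of $i$'s large goods and omits at most $r_i-1$ completing
goods. Each omitted good has $m_i(g)<\tau$.

At least $r_i$ bundles of $i$'s MMS partition avoid $E$. Each such bundle $P$
satisfies $\sum_{g\in P}m_i(g)\ge\beta$, where $\beta=1$ in the additive case and
$\beta=1-\tau$ in the submodular case. The latter bound follows from
\[
1\le v_i(A_i\cup P)\le v_i(A_i)+\sum_{g\in P}m_i(g).
\]
The non-completing goods therefore have total $m_i$-value greater than
$r_i(\beta-\tau)=r_i\tau W$.

On the other hand, each non-completing good went to an active agent $j$ who is
not rich, with $m_i(g)/r_i\le m_j(g)/r_j$. Each such $j$ gained less than $\tau$
from these goods. So their total $m_i$-value is at most
$r_i\sum_j\tau/r_j\le r_i\tau W$, a contradiction.
\end{proof}

\subsection{Impossibility Bounds}

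The matching bound is a short consequence of a theorem of Chen and Zhu
\citep[Theorem~4.2]{CZ}. They prove that for any designated set of $n-B$ additive
agents, no deterministic online algorithm that knows all MMS values can
guarantee each designated agent more than $1/(H_n-H_B)$ of her MMS.

\begin{proposition}\label{prop:total}
With an advice scheme of total length $B<n$, no deterministic algorithm has a
ratio above $1/(H_n-H_B)$, even for additive valuations.
\end{proposition}
\begin{proof}
Designate $n-B$ agents whose messages have length zero. Given any instance,
simulate the algorithm on the following modification. The other $B$ agents value
all the original goods at zero. At the end, $n$ extra goods arrive, each worth
$1$ to these $B$ agents and $0$ to the designated ones.

The profiles of the $B$ agents are fixed, so their advice is known in advance.
The designated agents keep their MMS values and gain nothing from the extra
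goods. The simulation therefore guarantees the algorithm's ratio to the
designated agents in the original instance, using only their MMS values. The
theorem of Chen and Zhu now applies.
\end{proof}

Our last bound explains why agents are treated asymmetrically. It is in the
spirit of the lower bound of Albers and Hellwig for makespan minimization with
parallel schedules \citep{AH}.

\begin{proposition}\label{prop:anon}
If all agents use the same encoding function, a ratio above $2/3$ requires at
least $\log_2(\lfloor n/2\rfloor+1)$ bits per agent.
\end{proposition}
\begin{proof}
For $0\le j\le\lfloor n/2\rfloor$, consider the following instance with identical
valuations. First come $n$ goods of value $2/3$. They are followed by $j$ goods
of value $1$ and $n-2j$ goods of value $1/3$.

There is a partition into $j$ bundles $\{1\}$, $j$ bundles $\{2/3,2/3\}$, and
$n-2j$ bundles $\{2/3,1/3\}$. All values are multiples of $1/3$ and their total
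is below $4n/3$. So the MMS is exactly $1$, and a ratio above $2/3$ means that
every agent must receive at least $1$.

After the first $n$ goods, suppose that $p$ agents hold at least two goods and
$e$ agents hold none. Then $e\ge p$. Each of the $n-p$ agents with at most one
good needs one of the $n-j$ later goods, so $p\ge j$. Together these agents lack
value $(n-p+2e)/3\ge(n+p)/3$, while the later goods are worth $(n+j)/3$. So
$p\le j$.

The allocation of the first $n$ goods therefore determines $j$. That allocation
depends only on the common message, which must consequently differ for all
values of $j$.
\end{proof}

\section{Discussion}

The logarithmic loss under MMS advice is caused by a small amount of missing
information. It disappears with one bit per agent, and the entire gap to the
offline guarantee disappears with constantly many bits per agent on average.
With $o(n)$ bits in total, the ratio still tends to zero.

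Several questions remain. In our main scheme the first few agents send
$O_\eps(\log^2n)$ bits, and we do not know whether every message can have
constant length. Our proof uses compactness and gives no explicit dependence on
$\eps$. The best ratio with one bit per agent is also open. Finally, it would be
interesting to know whether short messages can match the offline guarantee for
submodular valuations or for chores.

\section*{AI Usage Statement}
The proofs and the text of this paper were produced by an AI system.

\end{document}
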